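# The exact connectivity scale of random linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achlioptas and Molloy proved that one can walk through any solution cluster of random $k$-XORSAT by changing $O(\log n)$ variables at a time, and that steps of size $\Omega(\log n/\log\log n)$ are necessary. We determine the optimal step size up to a factor $1+o(1)$ at every fixed density other than the clustering threshold. Below the threshold it has order $\log n/(k-1)^{\log^* n}$, so neither known bound is tight. Above the threshold it is asymptotic to $\log n/\log\rho$, for a constant $\rho$ that we identify. Inside the clustering window, we prove a conjecture of Gao and Molloy and improve their bound on the distance between clusters.

## 1. Introduction

Fix $k\ge3$ and put $K=k-1$. A $k$-uniform hypergraph $H$ on $[n]$ defines a linear system over $\mathbb F_2$, with one equation $\sum_{v\in e}x_v=0$ for each edge $e$. Write $\ker H$ for its solution space. Any other consistent right-hand side gives a translate of this space. Two solutions are *$t$-connected* if they are joined by a sequence of solutions whose consecutive members have Hamming distance at most $t$.

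The *core* of $H$ is its largest subhypergraph of minimum degree at least two. Form a multigraph whose nodes are the core edges, and in which each vertex of core degree two is a link joining its two edges. A *core flippable cycle* is the set of links of a cycle in this multigraph.

Let $\mathcal C(H)$ be the space of solutions that vanish on all core vertices outside core flippable cycles. The *clusters* of [AM] are the cosets of $\mathcal C(H)$ in $\ker H$. An even subgraph decomposes into cycles, so a solution lies in $\mathcal C(H)$ if and only if it vanishes on all vertices of core degree at least three.

The *connectivity parameter* is
$$\kappa(H)=\min\{t:\ \mathcal C(H)\text{ is spanned by its vectors of Hamming weight at most }t\}.$$
This is the least step size with which one can walk through a whole cluster.

We use the random hypergraphs $H_k(n,m)$ and $H_k(n,p)$, where $p=dK!/n^K$. Thus $d$ is the asymptotic mean degree, and the parameter $c$ of [AM] is $dK!$. The core appears at
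$$d^*=\min_{\lambda>0}\frac{\lambda}{(1-e^{-\lambda})^K}.$$
We write "whp" for "with probability tending to one".

### Previous results

For fixed $d\ne d^*$, Achlioptas and Molloy [AM] proved that whp distinct clusters are at distance $\Omega(n)$ and
$$\Omega(\log n/\log\log n)\le\kappa(H)\le O(\log n).\tag{1}$$
Independently, Ibrahimi, Kanoria, Kraning and Montanari [IKKM] obtained linear separation and a polylogarithmic upper bound. To my knowledge, (1) has remained the best known estimate.

Gao and Molloy [GM] studied $H_k(n,m^\pm)$, where
$$m^\pm=\lfloor d^*n/k\pm n^{1-\delta}\rfloor,\qquad 0<\delta<1/2.$$
They proved $\kappa\le n^{O(\delta)}$ on both sides. At $m^+$ they proved that clusters are at distance $\Omega(n^{1-k\delta})$, and that $\kappa\ge n^{\delta/20}$ for small $\delta$. At $m^-$, where whp there is only one cluster, they conjectured that $\kappa\ge n^{\Omega(\delta)}$ for small $\delta$ [GM, §2.4].

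### New results

Let $\mathcal T$ be the random rooted hypertree in which each vertex independently has $\mathrm{Po}(d)$ child edges, each containing $K$ children. A *flip tree* of a rooted hypertree is a vertex set obtained by selecting the root and then, for every selected vertex, exactly one child in each of its child edges.

Let $X\in\{1,2,\dots,\infty\}$ be the least size of a flip tree of $\mathcal T$. With independent copies on the right,
$$X\overset d=1+\sum_{i=1}^{\mathrm{Po}(d)}Y_i,\qquad Y\overset d=\min(X_1,\dots,X_K).\tag{2}$$
This is the minimal rearrangement size of Montanari and Semerjian [MS]; see also [S]. Equation (2) determines the numbers $a_t=\Pr(X=t)$ recursively. Put
$$A(z)=\sum_{1\le t<\infty}a_tz^t,\qquad q=\Pr(X=\infty).$$
Considering flip trees of increasing depth shows that $q$ is the largest root of $q=1-e^{-dq^K}$. Let $\log^*n$ be the number of logarithms needed to bring $n$ down to at most $1$.

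**Theorem 1.** *Fix $k\ge3$ and $d>0$, and let $H=H_k(n,p)$.*

*(a) If $d<d^*$, then $A$ is entire. Define $\theta_n$ by $A(e^{\theta_n})=n$. Whp*
$$\kappa(H)=(1+o(1))\frac{\log n}{\theta_n}=\Theta\!\left(\frac{\log n}{(k-1)^{\log^*n}}\right).$$

*(b) If $d>d^*$, then the radius of convergence $\rho$ of $A$ lies in $(1,\infty)$ and is the unique positive solution of $dKq^{K-1}A(\rho)=1$. Whp*
$$\kappa(H)=(1+o(1))\frac{\log n}{\log\rho}.$$

Both upper bounds are attained by the greedy algorithm of Section 4.

**Theorem 2.** *Fix $k\ge3$ and $0<\delta<1/2$. There is a constant $\alpha>0$ such that:*

*(a) Whp any two solutions in different clusters of $H_k(n,m^+)$ differ on more than $\alpha n^{1-\delta}$ core variables.*

*(b) If $m^-\le m\le m^+$, then whp $H_k(n,m)$ has two solutions that are not $\alpha n^\delta$-connected.*

Part (a) improves the exponent $1-k\delta$ to $1-\delta$. Part (b) with $m=m^-$ proves the Gao–Molloy conjecture, for every $\delta<1/2$. We do not claim that the exponents in Theorem 2 are optimal.

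## 2. Standard facts

Cycles and trees in hypergraphs refer to the vertex–edge incidence graph. The ball $N_t(v)$ consists of $v$ and all edges containing a vertex at distance less than $t$ from $v$. Put $\mu=dq^K$, so that $q=1-e^{-\mu}$.

**(F1) Small subhypergraphs.** A connected hypergraph with $i$ edges and $j$ vertices has cyclomatic number $\chi=Ki-j+1$. The expected number of such subhypergraphs of $H_k(n,p)$ is at most
$$\binom nj\binom{\binom jk}{i}p^i\le C^i(j/n)^{\chi-1},\qquad C=C(k,d).$$
Hence, for $t=o(\log n)$, the expected number with $O(t)$ edges and $\chi=1$ is at most $n^{o(1)}$, and whp there is none with $O(t)$ edges and $\chi\ge2$. Also, whp all those with $O(\log n)$ edges have $\chi=O(1)$.

**(F2) The core** ([Mo]; [AM, §§5.1, 6]). For fixed $d<d^*$, the core is whp empty. For fixed $d>d^*$, we have $K\mu<e^\mu-1$. In this case, whp the core has total degree $(\mu q+o(1))n$, it has $\Theta(n)$ vertices of degree two, and at most $\log\log n$ vertices lie on core flippable cycles.

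**(F3) The core in the window** ([GM, §§2.4, 3, 5]). Whp the core of $H_k(n,m^+)$ has $\Omega(n)$ more vertices than edges, and $o(n)$ vertices on core flippable cycles. Its total degree $M$ and its number $n_2$ of degree-two vertices satisfy $M=\Theta(n)$ and $2Kn_2/M\le1-c_0n^{-\delta/2}$, for a constant $c_0>0$.

**(F4) Configurations.** Generate $m=\Theta(n)$ edges by filling their $km$ slots with independent uniform vertices. Given the degrees, this is the *configuration model*: each vertex has one *clone* per unit of degree, and the clones are partitioned uniformly into $k$-sets.

The result is simple with probability bounded away from zero, and conditionally on this it is $H_k(n,m)$. So whp statements transfer to $H_k(n,m)$. Those valid for every $m=dn/k+o(n)$ also transfer to $H_k(n,p)$. Facts (F2) for $d>d^*$ and (F3) hold in this model too.

If we repeatedly choose a clone using only the degrees and the past, and expose and delete its edge, then the remainder is again a configuration model. In particular, this applies to the core.

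## 3. The distribution of $X$

Put $b_t=\Pr(Y=t)$, $B(z)=\sum_{t<\infty}b_tz^t$ and $\gamma=dKq^{K-1}$. From (2) and the identity $b_t=\Pr(X\ge t)^K-\Pr(X>t)^K$, we get
$$A(z)=ze^{d(B(z)-1)},\qquad \gamma a_t\le db_t\le dK\Pr(X\ge t)^{K-1}a_t.\tag{3}$$
For $d<d^*$ we have $q=\gamma=0$. For $d>d^*$, (F2) gives $\gamma A(1)=K\mu/(e^\mu-1)<1$.

**Lemma 3.** *If $d<d^*$, then $A$ is entire. If $d>d^*$, then $1<\rho<\infty$ and $\gamma A(\rho)=1$.*

*Proof.* We first prove a claim: if $z_0\ge1$, $A(z_0)<\infty$ and $\gamma A(z_0)<1$, then $A(z)<\infty$ for some $z>z_0$.

Choose $\gamma'>\gamma$ and $h>0$ with $A(z_0)(e^{\gamma'h}-1)<h$. By (3), there is $s$ such that $db_t\le\gamma'a_t$ for all $t>s$. Let $A_t,B_t$ be the truncations at degree $t$. For $z>z_0$, put $D_t=A_t(z)-A_t(z_0)$. The series $ze^{d(B_t(z)-1)}$ lies coefficientwise between $A_{t+1}$ and $A$. Therefore
$$D_{t+1}\le A(z_0)\left(\frac z{z_0}\,e^{d(B_s(z)-B_s(z_0))+\gamma'D_t}-1\right).$$
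If $z$ is close enough to $z_0$, induction from $D_0=0$ gives $D_t\le h$ for all $t$. This proves the claim. Taking $z_0=1$ shows that the radius of convergence exceeds $1$ in both cases.

Suppose $d<d^*$. A minimum is at most an average, so
$$B(z^K)\le A(z)^K\qquad(z\ge1).\tag{4}$$
Thus $A(z)<\infty$ implies $A(z^K)<\infty$, and $A$ is entire.

Suppose $d>d^*$. On $(0,\rho)$, (3) gives $A'/A=1/z+dB'>\gamma A'$, so $\gamma A<1$. Hence $\rho<\infty$ and $\gamma A(\rho)\le1$. The claim rules out strict inequality. ∎

**Lemma 4.** *Let $d<d^*$. Then $\theta_n=\Theta(K^{\log^*n})$. Moreover, if $\beta>0$ is fixed and $t\sim\beta\log n/\theta_n$, then $\Pr(X>t)=n^{-\beta+o(1)}$.*

*Proof.* Put $g(\theta)=dB(e^\theta)$. For $\theta,h\ge0$, (3) and the inequality $Y\ge1$ give
$$\log A(e^\theta)=\theta+g(\theta)-d,\qquad g(\theta)\ge de^\theta,\qquad g(\theta-h)\le e^{-h}g(\theta).\tag{5}$$
In particular, $\theta_n\to\infty$ and $g(\theta_n)\sim\log n$.

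For each $\theta>0$, some $s=s(\theta)\ge1$ satisfies $db_se^{\theta s}\ge2^{-s}g(\theta)$. Hence
$$db_s\ge g(\theta)e^{-(\theta+1)s}.\tag{6}$$
The number of summands in (2) equal to $s$ is $\mathrm{Po}(db_s)$. So for integers $1\le j\le g(\theta)$,
$$\Pr(X>sj)\ge e^{-d}(db_s/j)^j\ge e^{-d-(\theta+1)sj}.\tag{7}$$

Take $j=\lfloor g(\theta)\rfloor$. Since $K\ge2$, for large $\theta$ we obtain
$$g(K(\theta+2))\ge de^{K(\theta+2)sj}\Pr(X>sj)^K\ge de^{K(j-d)}\ge e^{g(\theta)}.$$
Iterating from a large constant shows that $g$ exceeds a tower of $i$ exponentials at an argument of size $O(K^i)$.

Conversely, (4) and (5) give $4Kg(K\theta)\le e^{4Kg(\theta)}$ for large $\theta$. So $g(K^i)$ is at most a tower of $i+O(1)$ exponentials. Together these bounds give $\log^*g(\theta)=\log_K\theta+O(1)$, which proves the first assertion.

Now put $\theta'=\theta_n-\sqrt{\theta_n}$. By (5), $A(e^{\theta'})=n^{o(1)}$. Markov's inequality gives, uniformly in $u$,
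$$\Pr(X\ge u)\le n^{o(1)}e^{-\theta'u}.$$
This is the required upper bound on the tail.

For the lower bound we may assume that $t$ is an integer. Take $s=s(\theta_n)$. By (6),
$$e^{-(\theta_n+1)s}\le b_s\le\Pr(X\ge s)^2\le n^{o(1)}e^{-2\theta's},$$
so $s=o(\log n/\theta_n)$. Apply (7) with $j=\lceil t/s\rceil\le t\le g(\theta_n)$. Since $t\le sj\le(1+o(1))t$, this gives $\Pr(X>t)\ge n^{-\beta-o(1)}$. ∎

## 4. Peeling the cheapest leaf

Initially give each vertex the *cost* $w(v)=1$ and the unit vector $x^v=\mathbf 1_{\{v\}}$. A *leaf* is a vertex of current degree one. While a leaf exists, do the following.

1. Choose a leaf $u$ of least cost, breaking ties by label. Let $e$ be its edge.
2. Delete $e$, call $u$ its *pivot*, and set $w(e)=w(u)$.
3. For every other $v\in e$, add $w(u)$ to $w(v)$ and add $x^u$ to $x^v$.

The order is Dijkstra's rule, in the spirit of Knuth's generalization [Kn]. Bases were related to minimal rearrangements in [BBCR], for systems in which each variable occurs at most twice.

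The process ends at the core. The costs of successively deleted edges are nondecreasing, since each new leaf costs more than the current pivot. Let $H_s$ be the hypergraph remaining when all edges of cost at most $s$ have been deleted. Call a vertex *free* if it is outside the core and never becomes a pivot.

**Lemma 5.** *In terms of final costs,*
$$\kappa(H)\le\max\Big\{\max_{v\text{ free}}w(v),\ \sum_{v\text{ on a core flippable cycle}}w(v)\Big\}.$$

*Proof.* Each step preserves the following properties.

- The vectors $x^v$ form a basis of $\mathbb F_2^n$, and $x^v$ has weight at most $w(v)$.
- The support of $x^v$ consists of $v$ and some pivots.
- If $v$ is a pivot, then $x^v$ violates only its own edge. Otherwise $x^v$ violates exactly the undeleted edges containing $v$.

At the end, expand $x\in\mathcal C(H)$ in this basis. Each pivot has coefficient zero, since $x$ satisfies its edge. Every other vertex $v$ then has coefficient $x_v$. So $x$ is a sum of vectors $x^v$ with $v$ free, plus one sum of vectors $x^v$ over a set of vertices on core flippable cycles. The former lie in $\mathcal C(H)$, and hence so does the latter sum. ∎

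Next define *messages* in $\{1,2,\dots,\infty\}$ on the incidences of $H$ by
$$X_{u\to e}=1+\sum_{f\ni u,\ f\ne e}Y_{f\to u},\qquad Y_{f\to u}=\min_{v\in f\setminus\{u\}}X_{v\to f},$$
and put $X_v=1+\sum_{f\ni v}Y_{f\to v}$.

A solution of these equations exists by monotone iteration. The messages truncated at $t$ determine the messages truncated at $t+1$. So the solution is unique, and it is *local*: its truncation at $t+1$ is found by following the recursion to depth $t$.

**Lemma 6.** *An edge $e$ is deleted if and only if $m(e):=\min_{u\in e}X_{u\to e}$ is finite. In that case $w(e)=m(e)$, and the pivot attains the minimum. Consequently, as long as $v$ is not a pivot,*
$$w(v)=1+\sum_{f\ni v,\ f\text{ deleted}}Y_{f\to v}.\tag{8}$$
*In particular, a free vertex $v$ has final cost $X_v$.*

*Proof.* Set $w(e)=\infty$ for core edges. We use induction on $t=\min(w(e),m(e))$, when this is finite.

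Suppose $w(e)=t$, and let $u$ be the pivot. Every other edge $f\ni u$ was deleted earlier, has cost less than $t$, and has a pivot other than $u$. By induction, $Y_{f\to u}=w(f)$. Hence $X_{u\to e}=t$, as required.

Suppose instead that $X_{u\to e}=t<w(e)$ for some $u\in e$. Every other edge $f\ni u$ has $m(f)\le Y_{f\to u}<t$, so by induction $w(f)\le Y_{f\to u}$. Then $u$ is a leaf of $H_t$ of cost at most $t$, which is impossible. ∎

The costs, the messages and Lemma 6 apply equally to configurations, with incidences counted with multiplicity.

**Lemma 7.** *Suppose $N_t(v)$ is a hypertree. Every vector with $x_v=1$ that satisfies the edges of $N_t(v)$ has at least $\min(X_v,t+1)$ ones in $N_t(v)$. If $X_v\le t$, then some solution of $H$ has $x_v=1$.*

*Proof.* By locality, $X_v$ and the least size of a flip tree of $N_t(v)$ agree after truncation at $t+1$. If a vertex has value one, then each of its child edges contains a child with value one. So the support of the vector contains a flip tree. Conversely, a flip tree of size at most $t$ does not reach depth $t$, so its indicator vector solves $H$. ∎

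## 5. Below the threshold: proof of Theorem 1(a)

Fix $0<\eta<1$. All radii in this section are $o(\log n)$, because $\theta_n\to\infty$.

For large $n$ we have $-\binom{n-1}K\log(1-p)\le d$, so $\mathrm{Bin}(\binom{n-1}K,p)$ is stochastically dominated by $\mathrm{Po}(d)$. Breadth-first exploration of $H$ is therefore dominated by $\mathcal T$. Adding branches cannot decrease the least size of a flip tree. Hence, for $\tau\le t$,
$$\Pr\big(N_t(v)\text{ is a hypertree and }X_v>\tau\big)\le\Pr(X>\tau).\tag{9}$$
The same bound holds if some specified edges are forbidden.

### Upper bound

Let $t=\lceil(1+\eta)\log n/\theta_n\rceil$. By (F2) and Lemmas 5 and 6, it suffices to show that whp $X_v\le t$ for every $v$. For vertices whose ball $N_t(v)$ is a hypertree, this follows from (9), Lemma 4 and a union bound.

Suppose $N_t(v)$ contains a cycle. Take a breadth-first tree of its incidence graph and one further incidence. This yields a subgraph $S$ consisting of a cycle and a possibly trivial path from $v$ to that cycle. The set $F$ of hyperedges on $S$ has size at most $2t$.

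By (F1), whp the following hold for every such $F$.

- The incidence graph of $F$ consists of $S$ and pendant vertices.
- For each vertex $u$ of $F$, the radius-$t$ ball around $u$ in $H-F$ is a hypertree containing no other vertex of $F$.

Indeed, a failure would give a connected subhypergraph with $O(t)$ edges and $\chi\ge2$.

Put $\tau=t/7$. The expected number of pairs $(F,u)$, where $F\subseteq H$ is connected and unicyclic with at most $2t$ edges and $u$ is a vertex of $F$, is at most $n^{o(1)}$. Conditionally on $F\subseteq H$, apply (9) to $H-F$. By Lemma 4, its right side is $n^{-\Omega(1)}$. A union bound and locality now show that whp, for every $F$ as above and every vertex $u$ of $F$,
$$1+\sum_{f\ni u,\ f\notin F}Y_{f\to u}\le\tau.\tag{10}$$

If $f\in F$ has a pendant vertex, then (10) gives $Y_{f\to u}\le\tau$ for every $u\in f$ on $S$. Since $k\ge3$, the only edge of $F$ that can lack a pendant vertex is an edge $f_0$ at which the path meets the cycle. In that case each $u\in f_0$ lies in at most one other edge of $F$, so $X_{u\to f_0}\le2\tau$.

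Thus $Y_{f\to v}\le2\tau$ for each of the at most three edges of $F$ containing $v$. Together with (10), this gives $X_v\le7\tau=t$.

### Lower bound

Now put
$$t=\lceil2\log n/\theta_n\rceil,\qquad \tau=(1-\eta)\log n/\theta_n,\qquad L=n^{\eta/10}.$$
Call $v$ *hard* if $N_t(v)$ is a hypertree with at most $L$ vertices and $\tau<X_v\le t$.

If $v$ is hard, then by Lemma 7 some solution has $x_v=1$, and every such solution has weight greater than $\tau$. Since the core is whp empty, this implies $\kappa(H)>\tau$. It remains to show that the number $Z$ of hard vertices is whp positive.

For each fixed $r$, Minkowski's inequality shows that the size of the first $2t$ generations of $\mathcal T$ has $r$th moment at most $C_r^t=n^{o(1)}$. So this size exceeds $L$ with probability $O(n^{-4})$. By domination, the same holds for $N_{2t}(v)$.

Let $T$ be a rooted hypertree of depth at most $t$ with at most $L$ vertices. Suppose it has $i$ edges and $j$ vertices of depth less than $t$. Then
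$$\Pr(N_t(v)\cong T)=\frac{(n-1)_{Ki}}{|\mathrm{Aut}\,T|}\,p^i(1-p)^{jn^K/K!+O(L^2n^{K-1})}
=(1+o(1))\frac{(dK!)^ie^{-dj}}{|\mathrm{Aut}\,T|},$$
uniformly in $T$. The last fraction is the probability that $\mathcal T$, cut at depth $t$, is isomorphic to $T$. By Lemma 4, $\mathbb EZ=n^{\eta+o(1)}$.

The same count for two vertex-disjoint trees shows that pairs with disjoint balls contribute at most $(1+o(1))(\mathbb EZ)^2$ to $\mathbb EZ^2$. The number of pairs of hard vertices with intersecting balls is at most $LZ$, unless some radius-$2t$ ball has more than $L$ vertices. That event has probability $O(n^{-3})$. Hence
$$\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2+L\,\mathbb EZ+o(1)=(1+o(1))(\mathbb EZ)^2.$$
So $Z>0$ whp. Since $\eta$ is arbitrary, Lemmas 3 and 4 complete the proof. ∎

## 6. Above the threshold: proof of Theorem 1(b)

We work in the model (F4), with $m=dn/k+o(n)$. For fixed $s\ge1$, define
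$$\lambda_s=d\Pr(Y>s),\qquad a_r^{(s)}=\Pr\big(X=r\text{ and all }Y_i\le s\text{ in (2)}\big).$$
Then $\lambda_s\downarrow\mu$ and $\sum_ra_r^{(s)}=e^{-\lambda_s}$. Also $a_r^{(s)}\le a_r$, with equality for $r\le s+1$.

By Lemma 6, an edge $f\ni v$ survives in $H_s$ exactly when both $Y_{f\to v}$ and $X_{v\to f}$ exceed $s$. Suppose exactly $j$ of the messages into $v$ exceed $s$, and the others sum to $r-1$. If $j\ge2$, or if $j=1$ and $r>s$, then $v$ has degree $j$ and cost $r$ in $H_s$. Otherwise it has degree zero.

These conditions are local. By the standard local convergence of $H$ to $\mathcal T$, the proportion of vertices with degree $j$ and cost $r$ in $H_s$ converges in probability to
$$\frac{\lambda_s^j}{j!}\,a_r^{(s)}\qquad(j\ge2,\text{ or }j=1\text{ and }r>s).\tag{11}$$
At this stage $w(v)\le1+s\deg_H(v)$, and every fixed exponential moment of $\deg_H(v)$ is bounded. So we may sum (11) against $z^r$ or against $j$. In particular, $H_s$ has total degree $(d\Pr(X>s)^k+o(1))n$ whp.

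### Upper bound

Fix $1<z<\rho$. By Lemma 3, $K\mu^2A(z)/(\mu q)=\gamma A(z)<1$. Choose $0<\nu<\mu q$ and $0<\sigma<1$ such that
$$K(\mu^2A(z)+4\sigma)\le(1-\sigma)\nu.\tag{12}$$
Let $W_j$ be the sum of $z^{w(v)}$ over the vertices of current degree $j$. For large fixed $s$, (11) shows that whp $H_s$ satisfies
$$W_1\le\epsilon_sn,\qquad W_2\le\big(\tfrac12\mu^2A(z)+\sigma\big)n,\qquad \sum_{j\ge1}W_j\le e^dA(z)n,\tag{13}$$
where $\epsilon_s=2d\sum_{r>s}a_rz^r$ tends to zero as $s\to\infty$.

Condition on the degrees and on the peeling history up to $H_s$, assuming (13). Each later step first removes the clone of a pivot $u$ and then makes $K$ *hits*. A hit removes a uniformly random remaining clone and adds $w(u)$ to the cost of its vertex.

Write $Z=z^{w(u)}$ for the current pivot, and let $R$ be the sum of these values over the pivots chosen since $H_s$. Fix $0<h<1/2$. After each choice of pivot and each hit, *abort* if

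1. fewer than $\nu n$ clones remain, or
2. $W_2>(\frac12\mu^2A(z)+2\sigma)n$, or
3. $KR>h\nu n$.

By (F2), the first event has unconditional probability $o(1)$. We control the other two with nonnegative supermartingales, stopped when the process ends or aborts.

*The first supermartingale.* Start a parameter $y$ at $2h$ and decrease it by $\Delta=Z/(\nu n)$ at each hit. Rule 3 ensures that $y\ge h$ throughout. For a vertex set $U$, put
$$\Phi_U=\sum_{v\in U,\ v\text{ not yet a pivot}}z^{w(v)}y^{\deg v}.$$
A vertex of degree $j$ and cost $w$ is hit with probability at most $j/(\nu n)$. So the expected value of its term after a hit is at most
$$z^w\big[(y-\Delta)^j+j\Delta(y-\Delta)^{j-1}\big]\le z^wy^j.$$
Choosing a pivot only removes a term. Hence $\Phi_U$ is a supermartingale.

Let $U$ be the set of vertices of degree at least three in $H_s$. Initially $\Phi_U\le8h^3e^dA(z)n$. A vertex of current degree two either belongs to $U$ or has not been hit since $H_s$. So $W_2$ exceeds its initial value by at most $\Phi_U/h^2$. By the maximal inequality, rule 2 causes an abort with probability at most $8he^dA(z)/\sigma$.

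*The second supermartingale.* Let $i$ be the number of hits still to be made in the current step, and put
$$\Psi=W_1+\sigma R+(1-\sigma)Zi/K.$$
Choosing a pivot leaves $\Psi$ unchanged. At a hit, the expected increase in $W_1$ is at most $2W_2Z/(\nu n)$. By (12) and rule 2, this is at most $(1-\sigma)Z/K$. Hence $\Psi$ is a supermartingale, and rule 3 causes an abort with probability at most $K\epsilon_s/(\sigma h\nu)$.

Taking first $h$ small and then $s$ large makes the probability of aborting arbitrarily small.

Now let $U$ be the set of all vertices of positive degree in $H_s$. Initially $\Phi_U=O(n)$, so whp its stopped value is at most $n\log n$. If there is no abort, this value bounds $z^{w(v)}$ for every free $v\in U$. Every vertex outside $U$ has cost at most $1+s\max_v\deg_H(v)$, which is whp $o(\log n)$.

We conclude that whp, at the end of the peeling,
$$\max_{v\text{ free}}w(v)\le\frac{\log(n\log n)}{\log z}\qquad\text{and}\qquad W_2\le\big(\tfrac12\mu^2A(z)+2\sigma\big)n,$$
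since neither statement involves $h$ or $s$. Both statements transfer to $H_k(n,p)$.

In $H_k(n,p)$, condition on the non-core edges and the core degrees. These determine all costs, and the core is uniformly random with those degrees. Given its size, the set of vertices on core flippable cycles is therefore a uniform subset of the degree-two core vertices.

Those vertices have average cost $O(1)$, because there are $\Theta(n)$ of them and $W_2=O(n)$. By (F2) and Markov's inequality, the total cost on core flippable cycles is whp $o(\log n)$. Lemma 5 now gives $\kappa(H)\le(1+o(1))\log n/\log z$. Finally, let $z\uparrow\rho$.

### Lower bound

Fix $z>\rho$ and $0<\eta<1$. Call a core vertex *rigid* if it is on no core flippable cycle. Every vector of $\mathcal C(H)$ vanishes on the rigid vertices. We will find a long path whose variables are forced to change together.

We choose constants $r\le s$ below, and put
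$$\ell=\left\lfloor\frac{(1-\eta)\log n}{r\log z}\right\rfloor.$$
A *chain* in $H_s$ consists of distinct vertices $v_0,\dots,v_{\ell+1}$ and edges $e_i\supset\{v_{i-1},v_i\}$, for $1\le i\le\ell+1$, such that in $H_s$:

- $v_0$ and $v_{\ell+1}$ are leaves;
- $v_1,\dots,v_\ell$ have degree two and cost $r$;
- the remaining $(K-1)(\ell+1)$ *side vertices* of the edges $e_i$ are distinct and have degree three.

**Step 1: whp some chain has only rigid side vertices.**

Condition on the degrees and the history up to $H_s$, and perform $T=\lfloor n/\log^3n\rfloor$ trials. A trial starts at an untouched leaf $v_0$ and exposes $e_1,e_2,\dots$ in turn. It fails as soon as an edge does not fit the definition of a chain or meets a vertex touched in an earlier trial. Altogether only $o(n)$ vertices are touched.

By (11), the limiting proportion of degree-two vertices of cost $r$ is at least $\mu^2a_r/2$. That of degree-three vertices is at least $e^{-d}\mu^3/6$, and that of leaves is positive. So each trial succeeds with conditional probability at least
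$$\pi=c_2(c_1a_r)^\ell,$$
where $c_1>0$ depends only on $k,d$, and $c_2>0$ may also depend on $s$.

Since $\limsup a_r^{1/r}=1/\rho>1/z$, we can choose $r$ with $2^{-K}c_1a_r\ge z^{-r}$. Then choose $s\ge r$ with
$$d\Pr(X>s)^k-dq^k<e^{-d}\mu^2/8.\tag{14}$$
The choices of $r$ and $\ell$ give
$$T\pi2^{-K\ell}\ge c_2Tn^{-1+\eta}\to\infty.\tag{15}$$

Whp at least $T\pi/2$ trials succeed. For each success, the conditional probability that a later trial touches one of its side vertices is $O(T\ell^2/n)=o(1)$. By Markov's inequality, whp at least $T\pi/4$ successful chains escape this. Their sets of side vertices are disjoint, and these vertices have degree two in the configuration $H'$ of unexposed edges.

Every exposed edge contained a leaf of the then unexposed configuration. So $H'$ has the same core as $H$. Whp $H'$ has at least $(e^{-d}\mu^2/2-o(1))n$ vertices of degree two. By (14) and (F2), at least two thirds of them are rigid.

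Given everything exposed, the degree-two vertices of $H'$ are exchangeable. So the rigid ones form a uniformly random subset, conditionally on their number. A uniform subset of density at least $2/3$ can be coupled to contain, whp, a subset that includes each vertex independently with probability $1/2$. Each of our chains has all its side vertices in the latter set with probability at least $2^{-K(\ell+1)}$, independently of the other chains. By (15), whp some chain does.

This proves Step 1, and its conclusion transfers to $H_k(n,p)$.

**Step 2: such a chain forces $\kappa(H)\ge r\ell-O(1)$.**

Take the vectors $x^v$ at the time when the peeling reaches $H_s$. By the invariants in the proof of Lemma 5, $\sum_{i=0}^{\ell+1}x^{v_i}$ is a solution with value one at $v_0$. It is supported on the $v_i$ and on pivots, none of which is in the core. So it belongs to $\mathcal C(H)$.

Every spanning set of $\mathcal C(H)$ therefore contains a vector $x$ with $x_{v_0}=1$. This vector vanishes on the side vertices, so $x_{v_i}=1$ for all $i$.

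Let $G=H-\{e_1,\dots,e_{\ell+1}\}$. Call $i\in\{1,\dots,\ell\}$ *good* if the radius-$2r$ ball around $v_i$ in $G$ is a hypertree containing no other vertex of $\bigcup_je_j$.

For each bad $i$, choose a connected subhypergraph of $G$ with $O(r)$ edges that contains $v_i$ and either a cycle or another vertex of $\bigcup_je_j$. Consider a component of the union of these subhypergraphs. Suppose it has cyclomatic number $\chi$ and contains $b$ vertices of $\bigcup_je_j$. Then $b\ge2$ or $\chi\ge1$, so attaching it to the chain raises the cyclomatic number by $b-1+\chi\ge b/2$. The whole union, with the chain, is connected and has $O(\log n)$ edges. By (F1), whp only $O(1)$ indices are bad.

For good $i$, equation (8) and locality show that $X_{v_i}$, computed in $G$, equals $r$. By Lemma 7, $x$ has at least $r$ ones in the radius-$r$ ball around $v_i$ in $G$. These balls are disjoint. Hence
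$$\kappa(H)\ge r\ell-O(1)=(1-\eta-o(1))\frac{\log n}{\log z}.$$
Letting $z\downarrow\rho$ and $\eta\downarrow0$ completes the proof of Theorem 1. ∎

## 7. The window: proof of Theorem 2

### Part (a)

As in [AM, §9], we contract paths of degree-two vertices. We bound the sum over their lengths in two ways and interpolate between the bounds.

Work in the model (F4) and condition on the core degrees. We may assume (F3) and the standard whp bound $\sum_v\deg(v)^2=O(n)$. Put $\zeta=c_0n^{-\delta/2}$ and $t=\lfloor\epsilon\zeta^2n\rfloor$, where $\epsilon>0$ is a small constant. It suffices to show that whp no core solution of weight at most $t$ has a vertex of degree at least three in its support.

By Cauchy–Schwarz, such a support has at most $D=C_1\sqrt\epsilon\,\zeta n$ clones, for a constant $C_1$. Put $\beta=K/(M-D)$. For small $\epsilon$, (F3) gives
$$2n_2\beta\le1-\zeta/2.$$
Given $j\le D/2$ disjoint pairs of clones, the probability that each pair lies within an edge is at most $\beta^j$. To see this, place the clones into random slots one at a time. The second clone of each pair has at least $M-D$ available slots, of which at most $K$ are in its partner's edge.

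Each edge contains an even number of clones of the support, so we can pair these clones within edges. Let $S\ne\emptyset$ be the set of support vertices of degree at least three. Following the pairs through degree-two vertices joins the clones of $S$ by $\ell$ disjoint paths, where $2\ell\le D$ is the total degree of $S$. These paths have $j_1,\dots,j_\ell\ge0$ internal vertices, with $\sum_ij_i\le t$. We bound the expected number of such structures.

With $y=(\ell/n)^{1/3}\le1$, the number of choices of $S$ is at most
$$y^{-2\ell}\prod_{v:\,\deg v\ge3}(1+y^{\deg v})\le y^{-2\ell}e^{ny^3}=e^\ell(n/\ell)^{2\ell/3}.$$
There are at most $(2\ell)^\ell$ ways to match its clones. For each matching, the expected number of path systems is at most
$$\beta^\ell\sum_{j_1+\dots+j_\ell\le t}(2n_2\beta)^{j_1+\dots+j_\ell}
\le\beta^\ell\min\left\{(2/\zeta)^\ell,\binom{t+\ell}{\ell}\right\}.$$
Since $\beta=O(1/n)$, the expected number of structures with $\ell$ paths is at most $Q_\ell^{\,\ell}$, where
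$$Q_\ell=C_2(\ell/n)^{1/3}\min\{1/\zeta,\ 1+t/\ell\}$$
and $C_2$ does not depend on $\epsilon$.

The minimum is at most $1+\zeta^{-2/3}(t/\ell)^{1/3}$. Since $\ell\le D=o(n)$, for small $\epsilon$ and large $n$ we get
$$Q_\ell\le C_2\big((\ell/n)^{1/3}+\epsilon^{1/3}\big)\le1/2.$$
For each fixed $\ell$ we also have $Q_\ell\to0$, because $n\zeta^3\to\infty$. By dominated convergence, $\sum_\ell Q_\ell^{\,\ell}\to0$. As $t=\Theta(n^{1-\delta})$, this proves (a).

### Part (b)

The idea is that a sparse basis would mostly survive the addition of enough equations to create exponentially many clusters.

Obtain $H^+=H_k(n,m^+)$ from $H=H_k(n,m)$ by adding at most $2n^{1-\delta}+1$ random edges. Put $t=\alpha n^\delta$, and let $V$ be the span of the solutions of $H^+$ of weight at most $t$.

Since $\delta<1/2$, part (a) gives $V\subseteq\mathcal C(H^+)$ whp. Every core solution extends to a solution, by reversing the peeling. By (F3), the core solutions form a space of dimension $\Omega(n)$, and those supported on core flippable cycles form a space of dimension $o(n)$. So there is a constant $c_3>0$, independent of $\alpha$, such that whp
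$$\dim V\le\dim\ker H^+-c_3n.\tag{16}$$

Let $\mathcal E$ be the event that all solutions of $H$ are $t$-connected. Condition on any $H$ in $\mathcal E$, and choose a basis of $\ker H$ whose vectors have weight at most $t$.

A new edge meets the support of a given basis vector with probability at most $(1+o(1))kt/n$. So the expected number of basis vectors met by new edges is at most $3k\alpha n$. With conditional probability at least $1/2$, at most $6k\alpha n$ of them are met. The others are linearly independent solutions of $H^+$, and therefore
$$\dim V\ge\dim\ker H-6k\alpha n\ge\dim\ker H^+-6k\alpha n.$$
If $\alpha<c_3/(6k)$, this contradicts (16). Hence $\Pr(\mathcal E)/2=o(1)$, which proves (b). ∎

## References

Section numbers for [AM] and [GM] refer to the arXiv versions.

[AM] D. Achlioptas and M. Molloy, *The solution space geometry of random linear equations*, Random Structures & Algorithms 46 (2015), 197–231. arXiv:1107.5550.

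[BBCR] A. Braunstein, L. Budzynski, S. Crotti and F. Ricci-Tersenghi, *The closest vector problem and the zero-temperature p-spin landscape for lossy compression*, arXiv:2207.00504.

[GM] P. Gao and M. Molloy, *Inside the clustering window for random linear equations*, Random Structures & Algorithms 52 (2018), 197–218. arXiv:1512.06657.

[IKKM] M. Ibrahimi, Y. Kanoria, M. Kraning and A. Montanari, *The set of solutions of random XORSAT formulae*, Annals of Applied Probability 25 (2015), 2743–2808.

[Kn] D. E. Knuth, *A generalization of Dijkstra's algorithm*, Information Processing Letters 6 (1977), 1–5.

[Mo] M. Molloy, *Cores in random hypergraphs and Boolean formulas*, Random Structures & Algorithms 27 (2005), 124–135.

[MS] A. Montanari and G. Semerjian, *On the dynamics of the glass transition on Bethe lattices*, Journal of Statistical Physics 124 (2006), 103–189. arXiv:cond-mat/0509366.

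[S] G. Semerjian, *On the freezing of variables in random constraint satisfaction problems*, Journal of Statistical Physics 130 (2008), 251–293. arXiv:0705.2147.
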